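# Exact dissipative preparation of pure Chern insulators by nearest-neighbour periodic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static finite-range quadratic Lindbladian cannot relax at a finite rate to a pure Chern insulator. We prove that a periodically driven one can. Our model has time-periodic nearest-neighbour hopping, finitely many auxiliary orbitals per cell, and constant on-site loss and gain. Its unique stroboscopic steady state is an exactly pure Chern insulator, approached at a rate independent of the system size. No weak-coupling or high-frequency approximation is made. Every Chern number occurs, and the states obtained are dense among translation-invariant band insulators. With thermal baths, the same drive prepares an exact Gibbs state at any temperature. We also show that two features of the construction cannot be removed. A drive with finitely many constant steps per period never gives a pure Chern steady state at a finite rate. No finite-range Markovian drive, however shaped, gives exactly the ground state of a finite-range Chern Hamiltonian.

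## I. Introduction

A Chern insulator, such as the Haldane model [1], is hard to prepare in a closed system. Local translation-invariant unitary evolution conserves the Chern number [2], and exact preparation by a local circuit needs a depth proportional to the linear size [3].

Dissipation can change the Chern number, but it meets an obstruction of its own [4,5]. Goldstein proved that a static finite-range quadratic Lindbladian cannot have a unique pure steady state with nonzero Chern number and a finite relaxation rate [6]. The reason is that finite-range operators have no isolated flat Chern bands [7,8]. The known constructions therefore give up strict locality or exact purity. With infinite-range tails, one can use engineered jump operators [6], adaptive circuits [9], or the adiabatic preparation of two opposite layers [10,11]. With finite range, the results are mixed states or ensembles close to the target [6,9].

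A parallel line of work couples driven lattices to reservoirs in order to fill Floquet bands [12–14]. Bandyopadhyay and Dutta [15] studied a driven Haldane model with a local fermionic bath in each cell. For weak coupling, high frequency and a cutoff on the bath spectrum, they obtained a Floquet–Gibbs state, which becomes a pure Chern insulator at zero temperature. They classified this state by its many-body polarisation. They also asked whether the locality obstruction survives periodic driving. Later bath-engineering schemes [16,17] are likewise approximate.

We address two questions. (i) Can a strictly local, periodically driven Lindbladian relax at a finite rate to an exactly pure Chern insulator? (ii) Which drives and which target states remain forbidden?

We answer (i) affirmatively. To our knowledge, this is the first construction that combines strictly finite range, exact purity, a size-independent rate and a nonzero Chern number. As in Goldstein's recipe [6], we drain the empty band and refill the occupied one. The new step is to separate the two bands *exactly* with a nearest-neighbour pulse of finite duration. For this we combine a lattice Landau level of Kapit–Mueller type [18], block encodings [19], and pulse design by inverse scattering [20]. For (ii), we extend the no-go theorem to all step drives, using Ax's theorem on exponentials [21].

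Section II defines the model, and Sec. III gives the equations of motion and the three main theorems. Section IV constructs the pulses, and Sec. V derives the steady state. Section VI proves the no-go theorems. Sections VII and VIII treat the polarisation, the bath current and pulse errors, and Sec. IX concludes. Three appendices contain the proofs of the lemmas.

## II. The driven dissipative lattice

We consider fermions on an $L\times L$ periodic lattice with $M$ orbitals per cell. The Hamiltonian is $H(t)=\sum_k c_k^\dagger h(k,t)c_k$, with period $T$. We call it *nearest-neighbour* if

$$h(k,t)=h_0(t)+\sum_{j=1,2}\big[h_j(t)e^{ik_j}+\mathrm{h.c.}\big].\tag{1}$$

All time dependence in this paper is bounded and piecewise continuous.

The orbitals of a cell are the $n$ system orbitals $S$, two auxiliary sets $E$ and $F$, and two orbitals called "out" and "in". We write $\Pi_S,\Pi_E,\dots$ for the projectors onto these sets. Only the last two orbitals touch a reservoir. The density matrix obeys a Lindblad equation with the following time-independent jump operators in every cell $x$:

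$$\sqrt{\gamma(1-\nu)}\,c_{x,\rm out},\quad \sqrt{\gamma\nu}\,c^\dagger_{x,\rm out},\quad \sqrt{\gamma(1-\nu)}\,c^\dagger_{x,\rm in},\quad \sqrt{\gamma\nu}\,c_{x,\rm in}.\tag{2}$$

Here $\gamma>0$ is arbitrary, and $\nu=1/(1+e^{\beta})\in[0,\tfrac12)$ sets the temperature. At $\nu=0$ there is pure loss on one orbital and pure gain on the other. All states are assumed to commute with fermion parity.

For a Bloch projector $P(k)$ we use the convention

$$C=\frac{i}{2\pi}\int_{\rm BZ}\mathrm{tr}\,P[\partial_2P,\partial_1P]\,d^2k .\tag{3}$$

For a single band $u(k)$ this equals $\frac1{2\pi}\int(\partial_2A_1-\partial_1A_2)\,d^2k$, where $A_j=i\langle u|\partial_ju\rangle$.

## III. Equations of motion and main results

For any quadratic Lindbladian with loss and gain matrices $\Gamma_l,\Gamma_g\ge0$, the correlations $G_{ab}=\langle c_b^\dagger c_a\rangle$ obey the closed equation

$$\dot G=-BG-GB^\dagger+\Gamma_g,\qquad B=ih+\tfrac12(\Gamma_l+\Gamma_g).\tag{4}$$

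This holds for every initial state. Let $K(t,s)$ be the propagator of $\dot v=-Bv$, and put $K=K(T,0)$. One period acts as

$$G\mapsto KGK^\dagger+Z,\qquad Z=\int_0^TK(T,s)\,\Gamma_g(s)\,K(T,s)^\dagger\,ds .\tag{5}$$

We call the dynamics *finite-range* if $h,\Gamma_l,\Gamma_g$ are trigonometric polynomials in $k$ whose degree is bounded in time. We call it *relaxing* if $K(k)$ has spectral radius less than one for every $k$. By compactness, this is equivalent to a size-independent relaxation rate. The stroboscopic steady state then has correlations

$$G_*(k)=\sum_{m\ge0}K^mZK^{\dagger m}.\tag{6}$$

This state is Gaussian and attracts every initial state. Indeed, the higher correlators form a triangular hierarchy whose diagonal blocks are tensor products of $K$ and $\bar K$ [22].

**Theorem 1.** Let $P_0(k)$ be a continuous $n\times n$ projector of rank $0<r<n$, with any Chern number $C$. Let $0<\epsilon<1$ and $\gamma>0$. Then there exist

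- a real-analytic projector $P$ with $\max_k\|P-P_0\|<\epsilon$, and hence with Chern number $C$,
- finite sets $E,F$ and a periodic nearest-neighbour Hamiltonian,
- a number $\kappa<1$,

all independent of $L$ and $\nu$, such that the baths (2) give the following.

(a) The unique stroboscopic steady state is Gaussian, with

$$G_*=\nu+(1-2\nu)\,(P+\Pi_F+\Pi_{\rm in}).\tag{7}$$

At $\nu=0$ it is a pure state $|\Psi\rangle$, in which the system fills the bands $P$ and each remaining orbital is empty or full. At $\nu>0$ the system is in the Gibbs state of the Bloch Hamiltonian $1-2P$ at inverse temperature $\beta$.

(b) From any initial state, $\|G(NT)-G_*\|\le\kappa^{2N}$. At $\nu=0$,

$$1-\langle\Psi|\rho(NT)|\Psi\rangle\le ML^2\kappa^{2N}.\tag{8}$$

The tolerance $\epsilon$ concerns only which Chern insulator is prepared. The purity is exact. For example, $P_0$ may be the lower band of the Floquet Hamiltonian of Ref. [15].

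The next two theorems concern any translation-invariant, finite-range, relaxing, periodic dynamics of the form (4). Let $G_S$ be the block of $G_*$ on any subset $S$ of the orbitals. The other orbitals may be in a mixed state.

**Theorem 2.** Suppose that $h,\Gamma_l,\Gamma_g$ are piecewise constant in time, with finitely many steps per period. If $G_S(k)$ is a projector for all $k$, its Chern number is zero.

**Theorem 3.** Allow any time dependence. Suppose that $G_S(k)$ is the spectral projector of a finite-range Bloch Hamiltonian onto a group of bands separated from the others at every $k$. Then its Chern number is zero.

Theorem 2 contains the static no-go theorem as the case of one step. Theorem 3 shows that Theorem 1 is false with $\epsilon=0$.

## IV. Pulses that resolve a Chern band

A *pulse* is the unitary $U(k)$ generated in a finite time by a Hamiltonian of the form (1) on finitely many orbitals. Let $\mathcal A$ be the set of all constant multiples of matrix elements of pulses. These functions are real-analytic in $k$.

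**Lemma 1** (Appendix A). The set $\mathcal A$ contains all trigonometric polynomials. It is closed under sums, products and complex conjugation. If an $n\times n$ matrix $X(k)$ has entries in $\mathcal A$, then some pulse on $S$ and finitely many further orbitals satisfies $\Pi_SU\Pi_S=cX$ with a constant $c>0$.

Define

$$\sigma(\lambda)=\prod_{m\ge1}\frac{\sin(\lambda m^{-3/2})}{\lambda m^{-3/2}},\tag{9}$$

which is strictly positive on $[-1,1]$.

**Lemma 2** (Appendix B). Let $f(k)=\sum_lf_le^{ilk}$, with $|f_l|\le\mathrm{const}\cdot e^{-\alpha l^2}$ for some $\alpha>0$. Then $\sigma(\cos k_j)f(k_j)\in\mathcal A$ for $j=1,2$.

Lemma 2 treats one momentum component at a time. We therefore need a Chern band built from finitely many products of functions of one variable.

### A. A band with Chern number one

Put $y=k_2/2\pi$, and define a two-component vector $\psi$ by

$$\psi_a(k)=\sum_{m\in\mathbb Z}e^{-\pi(m+y-a)^2+imk_1},\qquad a\in\{0,\tfrac12\}.\tag{10}$$

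This is a lowest-Landau-level Bloch function sampled at two points of the magnetic cell, as in Ref. [18].

Up to a nonzero factor, $\psi_a=\sum_me^{-\pi m^2}w^m$ with $w=e^{ik_1-2\pi(y-a)}$. By Jacobi's triple product, this series vanishes only at $w=-e^{(2j+1)\pi}$, $j\in\mathbb Z$. Thus $\psi_a=0$ requires $y-a\in\mathbb Z+\frac12$. The two components have no common zero.

The vector $\psi$ is periodic in $k_1$ and obeys $\psi(k_1,k_2+2\pi)=e^{-ik_1}\psi(k)$. For $u=\psi/\|\psi\|$, the connection $A_1$ therefore increases by one across the zone, while $A_2$ is periodic in $k_1$. Hence $C=1$.

In the double sum $\psi_a\bar\psi_b$, put $l=m-m'$. The Gaussian exponent becomes

$$-\tfrac\pi2(l-a+b)^2-2\pi\big(m+y-\tfrac{l+a+b}{2}\big)^2 .$$

The sum over $m$ depends on $l$ only through its parity $p$. Poisson summation then gives

$$\psi_a\bar\psi_b=\frac1{\sqrt2}\sum_{p=0,1}\Big[\sum_{l\equiv p\,(2)}e^{-\frac\pi2(l-a+b)^2}e^{ilk_1}\Big]\Big[\sum_{j\in\mathbb Z}e^{-\frac\pi2j^2-i\pi j(p+a+b)}e^{ijk_2}\Big].\tag{11}$$

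Each bracket satisfies the hypothesis of Lemma 2. By Lemmas 1 and 2, the matrix

$$R_1(k)=\sigma(\cos k_1)\,\sigma(\cos k_2)\,\psi(k)\psi(k)^\dagger\tag{12}$$

has entries in $\mathcal A$. It is positive semidefinite, it has rank one at every $k$, and its range has Chern number one.

### B. Arbitrary bands

Let $R_0=R_1^{\otimes C}\oplus 1_{r-1}$. For $C<0$ use $|C|$ copies of $\bar R_1$, and for $C=0$ use $R_0=1_r$. Complex vector bundles over the two-torus are classified by rank and Chern number. So there is a continuous rectangular matrix $\Theta_0(k)$ that maps $\mathrm{Ran}\,R_0(k)$ bijectively onto $\mathrm{Ran}\,P_0(k)$.

Approximate $\Theta_0$ uniformly by a trigonometric polynomial $\Theta$, and set $R=\Theta R_0\Theta^\dagger$. This matrix is positive semidefinite, has entries in $\mathcal A$, and has rank at most $r$. It is uniformly close to $\Theta_0R_0\Theta_0^\dagger$, whose $r$ nonzero eigenvalues are bounded away from zero. For a good enough approximation, $R$ has rank exactly $r$ everywhere, and the projector $P$ onto its range satisfies $\|P-P_0\|<\epsilon$.

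Let $e_j$ be the elementary symmetric functions of the eigenvalues of $R$. They are polynomials in the entries of $R$, and $D:=e_r$ is strictly positive. Evaluating both sides on the eigenvectors of $R$ shows that

$$D\,(1-P)=\sum_{j=0}^r(-1)^je_{r-j}R^j .\tag{13}$$

Thus $D(1-P)$ and $DP$ have entries in $\mathcal A$, and $P$ is real-analytic. Lemma 1 supplies a pulse $U_E$ on $S\cup E$ and a pulse $U_F$ on $S\cup F$, with $E$ and $F$ disjoint, such that

$$\Pi_SU_E\Pi_S=c_ED\,(1-P),\qquad \Pi_SU_F\Pi_S=c_FD\,P .\tag{14}$$

We define $\delta=\min(c_E,c_F)\min_kD(k)$, so that $0<\delta\le1$.

The pulse $U_E$ moves the bands $P$ completely out of the system orbitals. It leaves an amplitude of at least $\delta$ of the other bands behind. The pulse $U_F$ does the reverse.

## V. Bath-assisted occupation of the Chern bands

We now prove Theorem 1.

### A. The drive

Fix $g>\gamma/4$ and put $\Omega=(g^2-\gamma^2/16)^{1/2}$. A *window* between an orbital $a$ and the orbital "out" is the on-site Hamiltonian $g(|a\rangle\langle{\rm out}|+\mathrm{h.c.})$, applied for a time $2\pi/\Omega$. On these two orbitals, $(B-\gamma/4)^2=-\Omega^2$. The propagator of the window on their span is therefore exactly $\eta$ times the identity, where

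$$\eta=e^{-\pi\gamma/2\Omega}<1 .\tag{15}$$

Windows with the orbital "in" are defined in the same way.

The first half of a period consists of four steps:

1. Apply $U_E$.
2. Apply a window between "out" and each orbital of $S$ in turn.
3. Apply $U_E^{-1}$.
4. Apply a window between "out" and each orbital of $E$ in turn.

The second half repeats these steps with $U_F$, "in" and $F$. The baths (2) are on at all times.

### B. The steady state

Define the orthogonal subspaces

$$\mathcal E=\mathrm{Ran}(1-P)\oplus\mathrm{Ran}\,\Pi_E,\qquad \mathcal F=\mathrm{Ran}\,P\oplus\mathrm{Ran}\,\Pi_F .$$

By Eq. (14), every orbital $a\in S$ satisfies

$$U_E^\dagger|a\rangle\in\mathcal E,\qquad U_F^\dagger|a\rangle\in\mathcal F .\tag{16}$$

Let $P_{\rm tot}(t)$ be the evolution of $P+\Pi_F+\Pi_{\rm in}$ under $h(t)$ alone. By Eq. (16), after step 1 every orbital of $S$ lies in the kernel of $P_{\rm tot}$. Each window of step 2 then couples two vectors in this kernel, and so leaves $P_{\rm tot}$ unchanged. Step 3 restores the initial projector. Step 4 again couples vectors in the kernel. The second half works in the same way, with the range in place of the kernel.

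Hence $P_{\rm tot}(t)$ is periodic, and at all times

$$P_{\rm tot}\Pi_{\rm out}=0,\qquad P_{\rm tot}\Pi_{\rm in}=\Pi_{\rm in}.\tag{17}$$

For the baths (2), $\Gamma_l+\Gamma_g=\gamma(\Pi_{\rm out}+\Pi_{\rm in})$ and $\Gamma_g=\gamma[\nu\Pi_{\rm out}+(1-\nu)\Pi_{\rm in}]$. Take $G(t)=\nu+(1-2\nu)P_{\rm tot}(t)$. Equation (17) gives $\frac12\{\Gamma_l+\Gamma_g,G\}=\Gamma_g$, so the dissipative terms in Eq. (4) cancel. Thus $G(t)$ is an exact periodic solution, and its stroboscopic value is Eq. (7). At $\nu=0$, the state of the whole lattice is pure throughout the period.

### C. The relaxation rate

The propagator $K$ is block diagonal. On "out" and on "in" it is a scalar of modulus at most $\eta$. On the remaining orbitals,

$$K=[1-(1-\eta)\Pi_F][1-(1-\eta)W_F][1-(1-\eta)\Pi_E][1-(1-\eta)W_E],\tag{18}$$

where $W_E=U_E^\dagger\Pi_SU_E$ and $W_F=U_F^\dagger\Pi_SU_F$ are projectors. By Eq. (16), the two right-hand factors act only on $\mathcal E$, and the two left-hand factors act only on $\mathcal F$.

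Take a unit vector $v\in\mathcal E$. Put $v'=v-(1-\eta)W_Ev$, $a=\|W_Ev\|$ and $b=\|\Pi_Ev'\|$. Then

$$\|Kv\|^2=1-(1-\eta^2)(a^2+b^2).$$

The triangle inequality gives $\|\Pi_Ev\|\le a+b$. Equation (14) gives

$$a=\|\Pi_SU_Ev\|\ge\delta\|\Pi_Sv\|-\|\Pi_Ev\|,$$

so $\delta\|\Pi_Sv\|\le2a+b$. Therefore

$$\delta^2\le(2a+b)^2+(a+b)^2\le7(a^2+b^2).$$

The same argument applies on $\mathcal F$. For every $k$ we obtain

$$\|K(k)\|^2\le\kappa^2:=1-\tfrac17(1-\eta^2)\,\delta^2<1 .\tag{19}$$

The dynamics is thus relaxing, and Eq. (7) is its unique steady state. Since $G(NT)-G_*=K^N[G(0)-G_*]K^{\dagger N}$ and $\|G(0)-G_*\|\le1$, the first bound in (b) follows.

At $\nu=0$, the infidelity is at most the mean number of particle and hole excitations above $|\Psi\rangle$. This number is $\mathrm{Tr}[(1-2G_*)(G-G_*)]\le ML^2\kappa^{2N}$, which is Eq. (8). Theorem 1 is proved. ∎

A fixed many-body fidelity is therefore reached after $O(\log L)$ periods. There is no conflict with Refs. [6–8]. The generator is strictly local at each instant, but the modes $U_E^\dagger|a\rangle$ that it drains over a period are not compactly supported.

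## VI. Drives that cannot prepare a pure Chern state

Put $z_j=e^{ik_j}$ and $V=(\mathbb C\setminus\{0\})^2$. Let $\mathcal R$ be the ring of holomorphic functions on $V$ generated by the Laurent polynomials and by the entries of $e^{X(z)}$, where $X$ runs over Laurent polynomial matrices.

**Lemma 3** (Appendix C). If a matrix with entries in $\mathcal R$ has constant rank on the Brillouin zone, its range has Chern number zero.

For Laurent polynomial matrices this is the known obstruction [7,8]. The extension to exponentials is what allows us to treat step drives.

### A. Step drives: proof of Theorem 2

Let $B=B_j$ and $\Gamma_g=\Gamma_{g,j}$ on the $j$th step, which ends at time $t_j$. The range of a sum or integral of positive semidefinite matrices is the span of their ranges. As $s$ runs over an interval, the spaces $e^{-sB_j}\mathrm{Ran}\,\Gamma_{g,j}$ span the same space as the $B_j^l\,\mathrm{Ran}\,\Gamma_{g,j}$ with $l\ge0$. Also, $\mathrm{Ran}\,G_S=\Pi_S\mathrm{Ran}\,G_*$ because $G_*\ge0$.

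By Eqs. (5) and (6) and the Cayley–Hamilton theorem, $\mathrm{Ran}\,G_S(k)$ is therefore spanned, at every $k$, by the columns of the finitely many matrices

$$\Pi_S\,K^m\,K(T,t_j)\,B_j^l\,\Gamma_{g,j},\qquad 0\le m,l<M.\tag{20}$$

Their entries lie in $\mathcal R$. Since $G_S$ is a continuous projector, its rank is constant, and Lemma 3 applies. ∎

The proof also covers finitely many instantaneous finite-range Gaussian gates or resets per period. These only insert Laurent polynomial factors and columns into Eq. (20). Thus no finite Gaussian digital sequence can replace the shaped pulses of Theorem 1.

### B. Ground states of finite-range Hamiltonians: proof of Theorem 3

For any time dependence, the Dyson series shows that $K$, $K^\dagger$ and $Z$ continue from real $k$ to holomorphic functions on $V$. So does

$$R=\Pi_S\sum_{m<M}K^mZK^{\dagger m}\,\Pi_S .$$

For real $k$, this matrix is positive semidefinite and has the same range as $P:=G_S$. Equation (13) then shows that $P$ continues meromorphically to $V$.

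Suppose $P$ is a rank-$r$ spectral projector of the finite-range Hamiltonian $h_{\rm ref}$. By analytic continuation, $P(z)$ is a rank-$r$ idempotent that commutes with $h_{\rm ref}(z)$ wherever $D(z)\ne0$. Consider

$$\chi(x)=\det\big(x-h_{\rm ref}|_{\mathrm{Ran}P}\big).$$

Its coefficients are polynomials in the traces $\mathrm{tr}(h_{\rm ref}^jP)$, so they are meromorphic. They are also symmetric functions of $r$ eigenvalues of $h_{\rm ref}(z)$, so they are bounded by a constant times $(1+\|h_{\rm ref}(z)\|)^r$. Riemann's extension theorem makes them holomorphic on $V$. Polynomial growth then makes them Laurent polynomials.

The Laurent polynomial matrix $\chi(h_{\rm ref})$ has range $\mathrm{Ran}(1-P)$ for every real $k$, because the bands are separated. By Lemma 3, $1-P$ has Chern number zero, and so does $P$. ∎

This last argument follows the idea of Bezrukavnikov and Kapustin [23], who treated superexponentially decaying projectors. Theorem 3 applies in particular to the Haldane ground state. It does not contradict Ref. [15], whose bath has memory and whose result is asymptotic.

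## VII. Macroscopic polarisation and Chern number

Reference [15] diagnoses topology through the many-body polarisation. For large Gaussian systems with a purity gap, this quantity is known to reproduce the ground-state invariant [24,25]. We give the short verification for the state (7).

Fix $k_2$ and consider the resulting ring of $L$ cells. Let $\mathcal T=e^{2\pi ix_1/L}$ and $Q=1-P$. The polarisation is the phase of

$$\big\langle e^{2\pi i\hat X_1/L}\big\rangle=\det\Lambda_\nu,\qquad \Lambda_\nu=P[\nu+(1-\nu)\mathcal T]+Q[1-\nu+\nu\mathcal T],\tag{21}$$

where $\hat X_1$ is the total position operator of the system fermions.

The operator $\mathcal T$ shifts $k_1$ by $2\pi/L$, so $\|[P,\mathcal T]\|\le\epsilon_L:=(2\pi/L)\max_k\|\partial_1P\|$. Commuting $P$ through $\mathcal T$ gives

$$\|P\Lambda_\nu v\|\ge(1-2\nu)\|Pv\|-\epsilon_L\|v\|,$$

and the same bound holds with $Q$ in place of $P$. If $\sqrt2\,\epsilon_L<1-2\nu$, the determinant is therefore nonzero for all $k_2$, at this temperature and at every lower one. Its winding number in $k_2$ equals the winding number at $\nu=0$.

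At $\nu=0$, the determinant is the discretised Wilson loop of $P$, up to a constant sign. As $L\to\infty$, this loop converges uniformly to $\exp(i\oint\mathrm{tr}A_1\,dk_1)$, which winds $C$ times. At every finite temperature, the polarisation thus winds exactly $C$ times once $L$ is large enough.

## VIII. Particle current and stability of the steady state

The mean currents from the two reservoirs are $\gamma(\nu-\langle n_{\rm out}\rangle)$ and $\gamma(1-\nu-\langle n_{\rm in}\rangle)$. By Eq. (17), both vanish at every instant in the steady state. At $\nu=0$, every jump operator annihilates the state, so no quantum jumps occur.

Now add any periodic single-particle Hamiltonian error $h'(t)$, which may be disordered, and put $\zeta=\int_0^T\|h'\|\,dt$. Let $G'(t)$ be a periodic solution of the perturbed problem. Its difference $\Delta$ from the ideal solution obeys

$$\dot\Delta=-B\Delta-\Delta B^\dagger-i[h',G'].$$

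Since $\|G'-\frac12\|\le\frac12$, we have $\|[h',G']\|\le\|h'\|$. All the propagators $K(t,s)$ are contractions, so $\|\Delta(T)\|\le\kappa^2\|\Delta(0)\|+\zeta$. Periodicity gives

$$\|G'(0)-G_*\|\le\frac{\zeta}{1-\kappa^2},\tag{22}$$

uniformly in $L$.

For $\zeta<(1-\kappa^2)(\frac12-\nu)$, the purity gap stays open. For translation-invariant errors, the Chern number is then unchanged. In particular, step approximations of our pulses come arbitrarily close to the pure state, although by Theorem 2 they never reach a pure Chern state.

## IX. Conclusion and experimental connections

The locality obstruction to dissipative preparation survives periodic driving with finitely many constant steps, but it fails for shaped pulses. Nearest-neighbour hopping with static on-site loss and gain then prepares exactly pure Chern insulators at a size-independent rate. This settles the question raised in Ref. [15] for translation-invariant quadratic Lindbladians. It also gives topological Gibbs steady states without the weak-coupling, high-frequency and spectral-cutoff assumptions used there.

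The ingredients are modulated hopping, on-site couplings between internal states, and local particle exchange. These are the kinds of control proposed for cold fermions in Ref. [6]. The pulses follow from a convergent iteration and are the same for every lattice size.

Our result is nevertheless an existence proof. We have not optimised the number of auxiliary orbitals, the period or the constant $\delta$. All three depend on the target, and the rate may be very small. We have not treated open boundaries or interactions. Section VI shows that an exactly preparable projector must be meromorphic, but a complete characterisation of such projectors remains open.

## Appendix A: Proof of Lemma 1

The arguments are single-particle versions of standard block-encoding rules [19].

Constant unitaries are pulses, and so are products and direct sums of pulses. The inverse of a pulse is obtained by running $-h$ backwards. Hence $\mathcal A$ is closed under conjugation. Using constant permutations, we can write any element of $\mathcal A$ as a multiple of a diagonal entry $\langle0|U|0\rangle$.

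The Hamiltonian $e^{ik_j}|1\rangle\langle0|+\mathrm{h.c.}$, applied for a time $\pi/2$, has the matrix element $-ie^{ik_j}$. So $e^{\pm ik_j}\in\mathcal A$.

For products, let $U_1$ and $U_2$ act on sets of orbitals that share only the orbital $0$. Then $\langle0|U_2U_1|0\rangle=\langle0|U_2|0\rangle\langle0|U_1|0\rangle$.

For sums and matrices, write

$$X=\sum_\alpha c_\alpha\,\langle\alpha|U_\alpha|\alpha\rangle\;|i_\alpha\rangle\langle j_\alpha| ,$$

where the sum is finite and the pulses $U_\alpha$ act on sets disjoint from each other and from $S$. For small $c'>0$, the constant maps

$$J_1=c'\sum_\alpha|\alpha\rangle\langle j_\alpha|,\qquad J_2=c'\sum_\alpha\bar c_\alpha|\alpha\rangle\langle i_\alpha|$$

are contractions on $S$. Complete each to an isometry by appending $(1-J^\dagger J)^{1/2}$ on its own set of $n$ new orbitals. Extend these isometries to constant unitaries $O_1$ and $O_2$. The two new sets are orthogonal and are untouched by the $U_\alpha$. Therefore

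$$\Pi_S\,O_2^\dagger\Big(\bigoplus_\alpha U_\alpha\Big)O_1\,\Pi_S=c'^2X .$$

The case $n=1$ gives closure under sums, and hence all trigonometric polynomials. ∎

## Appendix B: Proof of Lemma 2

Write $k=k_j$ and $\lambda=\cos k$.

**Reduction to a Fourier integral.** Expanding in Chebyshev polynomials gives $f=F_1(\lambda)+\sin k\,F_2(\lambda)$. By their recurrence, the Chebyshev polynomials of degree $l$ of either kind are bounded by $(1+2|\lambda|)^l$ for complex $\lambda$. So each $F\in\{F_1,F_2\}$ is entire, with

$$|F(\lambda)|\le\mathrm{const}\cdot\exp\big[\ln^2(1+2|\lambda|)/4\alpha\big].$$

The function $\sigma$ is entire, of exponential type at most $\sum_mm^{-3/2}<3$. For real $\lambda$, every factor in Eq. (9) has modulus at most one. The factors with $m\le(|\lambda|/2)^{2/3}$ have modulus at most $\frac12$. Hence

$$|\sigma(\lambda)|\le2^{\,1-(|\lambda|/2)^{2/3}} .$$

Thus $\sigma F$ has exponential type less than $3$, and it is integrable and square integrable on the real line. By the Paley–Wiener theorem,

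$$\sigma(\lambda)F(\lambda)=e^{-3i\lambda}\int_0^\tau\phi(s)e^{i\lambda s}ds,\qquad\tau=6,$$

with $\phi$ continuous. For real $t$, the function $e^{it\cos k}$ is a one-orbital pulse. By Lemma 1, it remains to show that the integral lies in $\mathcal A$. After rescaling, we may assume $\|\phi\|_\infty\le1/(4\tau)$.

**Exact synthesis.** This step is the small-data inverse problem for the Zakharov–Shabat system [20]. We include a proof. For $0\le t\le\tau$, take the nearest-neighbour Hamiltonian

$$h(k,t)=\cos k\,|1\rangle\langle1|+q(t)|1\rangle\langle0|+\bar q(t)|0\rangle\langle1| ,$$

with $q$ continuous. Its Dyson series gives

$$ie^{i\lambda\tau}\langle1|U|0\rangle=\sum_{p\ge0}(-1)^p\int_{0<t_0<\dots<t_{2p}<\tau}q(t_0)\bar q(t_1)\cdots q(t_{2p})\,e^{i\lambda s}\,dt_0\cdots dt_{2p},$$

where $s=t_0-t_1+t_2-\dots+t_{2p}$. The time ordering implies $t_0\le s\le t_{2p}$, so $s\in[0,\tau]$ at every order. Using $s$ in place of $t_0$ as an integration variable, we obtain

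$$ie^{i\lambda\tau}\langle1|U|0\rangle=\int_0^\tau\big(q+\mathcal N[q]\big)(s)\,e^{i\lambda s}ds .\tag{B1}$$

Here $\mathcal N[q]$ collects the terms with $p\ge1$ and does not depend on $\lambda$.

The $p$th term of $\mathcal N[q](s)$ integrates $2p+1$ factors of $q$ or $\bar q$ over a subset of the simplex $0<t_1<\dots<t_{2p}<\tau$. This simplex has volume $\tau^{2p}/(2p)!$. The term is continuous in $s$ by dominated convergence. On the ball $\|q\|_\infty\le1/(2\tau)$, the map $\mathcal N$ therefore has Lipschitz constant at most

$$\sum_{p\ge1}\frac{(2p+1)\,2^{-2p}}{(2p)!}=\cosh\tfrac12+\tfrac12\sinh\tfrac12-1<\tfrac12 .$$

Also $\mathcal N[0]=0$. So $q\mapsto\phi-\mathcal N[q]$ maps this ball of $C[0,\tau]$ into itself and is a contraction. Its fixed point satisfies $q+\mathcal N[q]=\phi$. Equation (B1) then gives the required integral exactly, for all $k$ at once. ∎

## Appendix C: Proof of Lemma 3

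We use the following form of Ax's theorem [21]. If $\mu_1,\dots,\mu_s$, with $s\ge1$, are holomorphic germs in one variable that are linearly independent over $\mathbb Q$ modulo constants, then

$$\mathrm{trdeg}_{\mathbb C}\,\mathbb C(\mu_1,\dots,\mu_s,e^{\mu_1},\dots,e^{\mu_s})\ge s+1 .\tag{C1}$$

Controlling common zeros of exponential polynomials by factorisation and a Schanuel-type inequality is an idea from work on Shapiro's conjecture [26].

**Step 1: reduction to a divisor.** Let the matrix have rank $r\ge1$. Its $r$th exterior power has entries in $\mathcal R$, has rank one, and its range has the same Chern number. So assume $r=1$. The $2\times2$ minors vanish on the Brillouin zone and hence on all of $V$. The range is thus a holomorphic line bundle $\mathcal L$ on a relatively compact neighbourhood $V_0$ of the zone.

Choose a column $(p_i)$ that is not identically zero. Let $\mathcal D$ be the greatest common divisor, on all of $V$, of the zero divisors of the $p_i$. Locally on $V_0$, this column is a holomorphic function times a nowhere vanishing column. So it is a section of $\mathcal L$ with divisor $\mathcal D|_{V_0}$.

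It suffices to find an integer $d\ge1$ and a holomorphic function $\Phi\not\equiv0$ on $V$ such that every component of $d\mathcal D-\mathrm{div}\,\Phi$ is an algebraic curve. Indeed, only finitely many components meet $V_0$. Each is the divisor of a Laurent polynomial, by unique factorisation. Then $\mathcal L^{\otimes d}$ is trivial, so $dC=0$.

**Step 2: factorisation.** The $p_i$ involve finitely many exponentials $e^{X}$. Let $\mathbb K$ be the splitting field over $\mathbb C(z_1,z_2)$ of the characteristic polynomials of these matrices $X$, and let $d$ be its degree.

The eigenvalues generate a finitely generated additive subgroup of $\mathbb K$. Modulo constants, this group is torsion-free and hence free. Choose elements $\mu_1,\dots,\mu_s$ of the group that form a basis modulo constants. Like the eigenvalues, they are integral over the Laurent polynomials.

The Jordan decomposition of each $X$ over $\mathbb K$ gives

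$$p_i=\varphi_i(e^{\mu_1},\dots,e^{\mu_s}),\qquad\varphi_i\in\mathbb K[y_1^{\pm1},\dots,y_s^{\pm1}].$$

This ring has unique factorisation. Write $\varphi_i=\xi\,\tilde\varphi_i$, where the $\tilde\varphi_i$ have no common factor. Rescale $\xi$ so that its coefficients are integral over the Laurent polynomials.

Remove a suitable algebraic curve from $V$ to obtain $V^\circ$. Then $\mathbb K$ is the function field of a connected, unramified, $d$-sheeted algebraic covering $\pi:W\to V^\circ$, on which all the elements of $\mathbb K$ used above are regular. Substituting $y_j=e^{\mu_j}$ turns $\xi$ and the $\tilde\varphi_i$ into holomorphic functions on $W$.

**Step 3: the remaining common zeros are algebraic.** Suppose that all the functions $\tilde\varphi_i(e^\mu)$ vanish on an irreducible analytic curve in $W$ that lies in no algebraic curve. Restriction to a smooth germ of this curve then embeds $\mathbb K$ in the field of meromorphic germs in one variable. In particular, the $\mu_j$ remain independent modulo constants.

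For $s=0$ this is already impossible, since some $\tilde\varphi_i$ is a nonzero element of $\mathbb K$. For $s\ge1$, Eq. (C1) and $\mathrm{trdeg}_{\mathbb C}\mathbb K=2$ give, on the germ,

$$\mathrm{trdeg}_{\mathbb K}\,\mathbb K(e^{\mu_1},\dots,e^{\mu_s})\ge s-1 .$$

On the other hand, consider the prime ideal of $\mathbb K[y^{\pm1}]$ formed by the relations among the $e^{\mu_j}$ on the germ. It contains all the $\tilde\varphi_i$. It is therefore nonzero and not principal, so its height is at least two. The same transcendence degree is then at most $s-2$, a contradiction.

Consequently, every component of $\pi^*\mathcal D-\mathrm{div}\,\xi(e^\mu)$ lies in an algebraic curve.

**Step 4: descent.** On $V^\circ$, define $\Phi(z)$ as the product of $\xi(e^{\mu})$ over the $d$ points of $\pi^{-1}(z)$. It is holomorphic and not identically zero. Elements integral over the Laurent polynomials are locally bounded on $V$. So $\Phi$ is locally bounded and extends holomorphically to $V$.

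Pushing Step 3 forward by $\pi$ shows that the components of $d\mathcal D-\mathrm{div}\,\Phi$ that meet $V^\circ$ lie in algebraic curves. The other components lie in the curve that was removed. An irreducible analytic curve contained in an algebraic curve is one of its algebraic components. Step 1 now gives $C=0$. ∎

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] L. D'Alessio and M. Rigol, Nat. Commun. **6**, 8336 (2015).

[3] X.-H. Yu and X. Gao, arXiv:2611.38459.

[4] C.-E. Bardyn *et al.*, New J. Phys. **15**, 085001 (2013).

[5] J. C. Budich, P. Zoller and S. Diehl, Phys. Rev. A **91**, 042117 (2015).

[6] M. Goldstein, SciPost Phys. **7**, 067 (2019).

[7] L. Chen, T. Mazaheri, A. Seidel and X. Tang, J. Phys. A **47**, 152001 (2014).

[8] J. Dubail and N. Read, Phys. Rev. B **92**, 205307 (2015); N. Read, Phys. Rev. B **95**, 115309 (2017).

[9] A. Bhuiyan, H. Pan and C.-M. Jian, arXiv:2507.13437 and arXiv:2611.33328.

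[10] S. Barbarino, J. Yu, P. Zoller and J. C. Budich, Phys. Rev. Lett. **124**, 010401 (2020).

[11] N. Tantivasadakarn, A. Vishwanath and R. Verresen, arXiv:2209.06202.

[12] T. Iadecola, T. Neupert and C. Chamon, Phys. Rev. B **91**, 235133 (2015).

[13] K. I. Seetharam, C.-E. Bardyn, N. H. Lindner, M. S. Rudner and G. Refael, Phys. Rev. X **5**, 041050 (2015).

[14] K. Iwahori and N. Kawakami, Phys. Rev. B **94**, 184304 (2016).

[15] S. Bandyopadhyay and A. Dutta, *Dissipative preparation of many-body Floquet Chern insulators*, arXiv:2005.09972.

[16] A. Schnell, C. Weitenberg and A. Eckardt, SciPost Phys. **17**, 052 (2024).

[17] L. Wanckel and A. Eckardt, arXiv:2604.01291.

[18] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).

[19] A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012); A. Gilyén, Y. Su, G. H. Low and N. Wiebe, Proc. 51st ACM STOC, 193 (2019).

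[20] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); C. L. Epstein, J. Magn. Reson. **167**, 185 (2004).

[21] J. Ax, Ann. of Math. **93**, 252 (1971).

[22] T. Prosen, New J. Phys. **10**, 043026 (2008); T. Barthel and Y. Zhang, J. Stat. Mech. (2022) 113101.

[23] R. Bezrukavnikov and A. Kapustin, arXiv:1808.07602.

[24] C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer and S. Diehl, Phys. Rev. X **8**, 011035 (2018).

[25] L. Wawer and M. Fleischhauer, Phys. Rev. B **104**, 094104 (2021).

[26] P. D'Aquino, A. Macintyre and G. Terzo, Comment. Math. Helv. **89**, 597 (2014).
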